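\documentclass[10pt]{amsart}
\usepackage{a4}
\usepackage{amsmath,amssymb,amsthm}

\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\p{\phi}
\def\po{\phi^\circ}
\def\e{\varepsilon}
\def\pa{\partial}
\def\Kto{\stackrel{\mathcal K}{\longrightarrow}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{supp}
\DeclareMathOperator{\Int}{int}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[A short proof for a crystalline mean curvature flow]{A short proof of existence and uniqueness for a crystalline mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Chambolle, Morini and Ponsiglione on the existence, and uniqueness up to fattening, of the crystalline mean curvature flow with natural mobility. It covers every norm, every dimension and every closed initial set. The comparison principle is reduced to one Gronwall inequality and holds under weaker hypotheses than before. The convergence of the minimizing movements is derived from one two-point estimate.
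\end{abstract}

\maketitle

\section{Introduction}

This note concerns families of sets $t\mapsto E(t)\subseteq\R^N$ whose boundaries move, formally, with outer normal velocity
\begin{equation}\label{law}
V=-\p(\nu)\,\kappa_\p .
\end{equation}
Here $\nu$ is the outer unit normal, the \emph{surface tension} $\p$ is a norm, and $\kappa_\p$ is the first variation of $\int_{\pa E}\p(\nu)\,d\mathcal H^{N-1}$. The factor $\p(\nu)$ is called the \emph{natural mobility}. We assume no smoothness of $\p$, so the \emph{crystalline} case, in which $\{\p\le1\}$ is a polytope, is included. The curvature is then the divergence of a selection of the subdifferential $\pa\p(\nu)$, and this selection is one of the unknowns.

For smooth $\p$, the level set method \cite{CGG,ES} gives a global evolution which is unique up to fattening. The minimizing movements of \cite{ATW,LS} can be defined for any $\p$, but their construction says nothing about uniqueness. Viscosity solutions of crystalline flows were developed in \cite{GG} in the plane, and in \cite{GP} for bounded sets in any dimension. For arbitrary norms and closed sets, the problem \eqref{law} was solved by Chambolle, Morini and Ponsiglione \cite{CMP}. Building on \cite{Soner}, they ask that the distance $d$ from $E(t)$, measured with the polar norm, satisfy
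\begin{equation}\label{intro}
\pa_td\ge\Div z,\qquad z\in\pa\p(\nabla d),\qquad\text{in }\{d>0\}
\end{equation}
as a distribution, with $\Div z$ bounded above away from $E$, and they ask the same of the complement. Their result has three parts: a comparison principle, the convergence of the minimizing movements to a supersolution and a subsolution, and the existence and uniqueness of the flow from all but countably many sublevel sets of a uniformly continuous function \cite[Theorems~3.3 and~4.5, Corollary~4.6]{CMP}. We prove these again, with the same definitions and the same scheme, as Theorem~\ref{th:comp}, Theorem~\ref{th:exist} and Corollary~\ref{cor}.

The theory was extended to other mobilities and to forcing terms in \cite{CMNP1}. Solutions have since been constructed from smooth anisotropies \cite{CMNP2}, from lattice schemes \cite{CDM1}, and by elliptic regularization \cite{ADMS}. For uniqueness these works rely on the comparison proofs of \cite{CMP,CMNP1}, which share one plan. First $d$ is compared with an explicit total variation flow, to control it in time. Then the two distance functions are truncated by moving constants in a strip between the two sets, and the bound on $\Div z$ shows that the truncations still satisfy \eqref{intro}. Finally a maximum principle is applied in the strip, using the chain rule in $BV$ and a separate treatment of jumps.

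Our proof avoids these steps. To motivate it, suppose that two distance functions $d_1,d_2$ satisfied \eqref{intro} in the whole space. Since $\pa\p$ is odd and monotone, we would formally have
\[
\frac{d}{dt}\int e^{-p(d_1+d_2)}\,dx\le-p^2\int e^{-p(d_1+d_2)}(z_1+z_2)\cdot\nabla(d_1+d_2)\,dx\le0 .
\]
As $p\to\infty$, this says that the distance $\inf(d_1+d_2)$ between the two sets cannot decrease. To obtain an inequality that does hold in the whole space, we replace $d_i$ by $f(d_i)$, with $f$ convex and zero near the origin. This produces an error $f''(d_i)$. The main observation is that the dissipation term above absorbs the error as $p\to\infty$. No barrier, boundary condition or bound on $\Div z$ is needed.

For existence, we observe that one step $g\mapsto u$ of the scheme, with time step $h$, satisfies
\[
|u(x)-g(y)|^2\le\po(x-y)^2+4Nh\qquad\text{for all }x,y\in\R^N .
\]
This inequality replaces all the barrier computations of \cite{CMP}. It has no smallness condition, so the limit of the discrete distance functions can be identified in a few lines.

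Several ingredients are borrowed. Composing a distance function with a profile to obtain a global supersolution is a device from \cite{ESS}, and recovering a supremum from $L^p$ norms is classical. The symmetric use of $d_1+d_2$ appears in \cite{CMNP1}. The scheme is that of \cite{Ch,CC}, and our barrier is a cruder form of an explicit solution in \cite{CC}. The existence proof keeps the outline of \cite{CMP}: the monotonicity of $d^2+Ct$ is used there and in \cite{CMNP2}, and we identify the limit field by one half of the argument given there. The description of $d$ as a half-relaxed limit is noted in \cite{CDM2}.

Section~\ref{sec:weak} recalls the weak formulation. Section~\ref{sec:comp} proves the comparison principle, and Section~\ref{sec:exist} proves existence and generic uniqueness. Only textbook facts of real and convex analysis are used without proof.

\section{The weak formulation of the flow}\label{sec:weak}

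\subsection{Preliminaries}
Let $\p$ be a norm on $\R^N$ and let $\po(\xi):=\max_{\p(q)\le1}\xi\cdot q$ be its polar. Then
\begin{equation}\label{dual}
|\xi\cdot q|\le\po(\xi)\p(q),\qquad \pa\p(q)=\{\xi:\ \po(\xi)\le1,\ \xi\cdot q=\p(q)\}.
\end{equation}
In particular $\pa\p$ is odd and monotone. All distances and Lipschitz constants in $\R^N$ refer to $\po$, whose closed balls $W(x,r)$ are the \emph{Wulff shapes}. A $1$-Lipschitz function $u$ satisfies $\p(\nabla u)\le1$ a.e. The operators $\nabla$ and $\Div$ act on $x$ only.

We set $\dist(\cdot,\emptyset):=+\infty$. If $S\ne\emptyset$ is closed, then $\p(\nabla\dist(\cdot,S))=1$ a.e.\ outside $S$, because the distance decreases at unit rate along the segment to a nearest point. For any $S\neq\emptyset,\R^N$, the signed distance $d_S:=\dist(\cdot,S)-\dist(\cdot,S^c)$ is $1$-Lipschitz, and $d_{S^c}=-d_S$.

To handle unbounded sets we use the weight $\omega_\e:=e^{-\e\po}$, $\e>0$. By \eqref{dual},
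\begin{equation}\label{weight}
|\xi\cdot\nabla\omega_\e|\le2\e\,\omega_\e\quad\text{a.e., whenever }\po(\xi)\le2 .
\end{equation}
By cutoff and mollification, $\omega_\e$ times a nonnegative Lipschitz function is an admissible test function in distributional inequalities involving only functions of at most linear growth and their first derivatives.

Sets $S_n$ converge to a closed set $S$ in the sense of Kuratowski, written $S_n\Kto S$, if each point of $S$ is a limit of points $x_n\in S_n$, and each limit of points $x_{n_j}\in S_{n_j}$ lies in $S$. Equivalently, $\dist(\cdot,S_n)\to\dist(\cdot,S)$ pointwise in $[0,+\infty]$. Every sequence of sets has a convergent subsequence, and replacing $S_n$ by its closure does not affect the limit.

\subsection{Supersolutions, subsolutions and solutions}
For $E\subseteq\R^N\times[0,\infty)$ we write $E(t):=\{x:(x,t)\in E\}$. Interiors and complements of such sets are taken in $\R^N\times[0,\infty)$. The following is \cite[Definition~2.1]{CMP}, with its last condition split in two.

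\begin{definition}\label{def}
Let $E^0\subseteq\R^N$ and $E\subseteq\R^N\times[0,\infty)$ be closed. Put
\begin{gather*}
d(x,t):=\dist(x,E(t)),\qquad T^*:=\inf\{t>0:E(s)=\emptyset\text{ for all }s\ge t\},\\
\Omega:=(\R^N\times(0,T^*))\setminus E .
\end{gather*}
The set $E$ is a \emph{supersolution} with initial datum $E^0$ if:
\begin{itemize}
\item[(a)] $E(0)\subseteq E^0$;
\item[(b)] $E(t)=\emptyset$ implies $E(s)=\emptyset$ for all $s>t$;
\item[(c)] $E(s)\Kto E(t)$ as $s\nearrow t$, for every $t>0$;
\item[(d)] there is $z\in L^\infty(\R^N\times(0,T^*);\R^N)$ with $z\in\pa\p(\nabla d)$ a.e.\ and $\pa_td\ge\Div z$ in $\mathcal D'(\Omega)$;
\item[(e)] $\Div z$ is a Radon measure in $\Omega$, and $(\Div z)^+\in L^\infty(\Omega\cap\{d\ge\delta\})$ for every $\delta>0$.
\end{itemize}
An open set $A$ is a \emph{subsolution} with initial datum $E^0$ if $A^c$ is a supersolution with initial datum $(\Int E^0)^c$. A supersolution $E$ is a \emph{solution} if $\Int E$ is a subsolution with the same initial datum.
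\end{definition}

For a supersolution, $d$ is lower semicontinuous because $E$ is closed, and finite for $t<T^*$ by (b). By (c) it is left-continuous in $t$, locally uniformly in $x$ when $t<T^*$. These properties allow us to integrate differential inequalities up to the endpoints.

\begin{lemma}\label{lem:ode}
Let $y:[s,t]\to\R$ be left-continuous and lower semicontinuous. If $y\in L^1_{\rm loc}(s,t)$ and $y'\ge b$ in $\mathcal D'(s,t)$, with $b$ bounded, then $y(t)-y(s)\ge\int_s^tb$.
\end{lemma}

\begin{proof}
The inequality holds between Lebesgue points $s'<t'$ of $y$. Let $s'\searrow s$ and $t'\nearrow t$.
\end{proof}

\section{Comparison results}\label{sec:comp}

We need only the following elementary chain rule.

\begin{lemma}\label{lem:chain}
Let $U\subseteq\R^N\times\R$ be open, let $0\le v\in L^1_{\rm loc}(U)$, and let $\nabla v$, $\xi$ and $a$ be bounded. Let $\Psi\in C^2([0,\infty))$ be nondecreasing, with $\Psi'$ and $\Psi''$ bounded. If $\pa_tv\ge\Div\xi-a$ in $\mathcal D'(U)$, then
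\[
\pa_t\Psi(v)\ge\Div(\Psi'(v)\xi)-\Psi''(v)\,\xi\cdot\nabla v-\Psi'(v)a\qquad\text{in }\mathcal D'(U).
\]
\end{lemma}

\begin{proof}
The space-time mollifications $v_n,\xi_n,a_n$ satisfy the assumed inequality pointwise. Multiplying it by $\Psi'(v_n)\ge0$ gives the conclusion for them. We can pass to the limit because $v_n\to v$ in $L^1_{\rm loc}$ and a.e., while $\nabla v_n,\xi_n,a_n$ stay bounded and converge a.e.
\end{proof}

The next lemma turns (d) into an inequality that also holds across $E$.

\begin{lemma}\label{lem:global}
Let $E$ be a supersolution. Let $f\in C^2([0,\infty))$ be nondecreasing, with $f'$ and $f''$ bounded and $f=0$ on $[0,2r]$ for some $r>0$. Then $f(d)$ is locally integrable in $\R^N\times(0,T^*)$, and
\begin{equation}\label{global}
\pa_tf(d)\ge\Div(f'(d)z)-f''(d)\qquad\text{in }\mathcal D'(\R^N\times(0,T^*)).
\end{equation}
\end{lemma}

\begin{proof}
In $\Omega$ we have $z\cdot\nabla d=\p(\nabla d)=1$ a.e., so the inequality holds there by Lemma~\ref{lem:chain}. Take a smooth $\eta\ge0$ supported in some $W(x_0,r)$, and set
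\[
y(t):=\int f(d)\eta\,dx,\qquad b(t):=-\int\big(f'(d)z\cdot\nabla\eta+f''(d)\eta\big)\,dx .
\]
Then $y$ is finite, left-continuous and lower semicontinuous on $(0,T^*)$, and $b$ is bounded. The set $J:=\{t\in(0,T^*):d(x_0,t)>r\}$ is open and $\spt\eta\times J\subseteq\Omega$, so $y'\ge b$ in $\mathcal D'(J)$. For $t\notin J$ we have $d(\cdot,t)\le2r$ on $\spt\eta$, so $y(t)=b(t)=0$.

Given $0<s<t<T^*$, apply Lemma~\ref{lem:ode} on each component of $J\cap(s,t)$ and add the results. The function $y$ vanishes at all endpoints other than $s$ and $t$. It also vanishes at $s$ or $t$ if that point is not an endpoint, since the point then lies outside $J$. Hence $y(t)-y(s)\ge\int_s^tb$.

It follows that $y$ is locally bounded, so $f(d)\in L^1_{\rm loc}$, and that \eqref{global} holds when tested with $\eta(x)\theta(t)$, for any $0\le\theta\in C_c^\infty(0,T^*)$. Convolving with mollifiers of this product form proves \eqref{global}.
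\end{proof}

\begin{theorem}\label{th:comp}
Let $E$ be a supersolution with initial datum $E^0$, and let $F$ be a subsolution with initial datum $F^0$. If $\Delta:=\dist(E^0,(F^0)^c)>0$, then
\[
\dist(E(t),F^c(t))\ge\Delta\qquad\text{for all }t\ge0 .
\]
This remains true if condition \textup{(e)} is dropped from Definition~\ref{def}.
\end{theorem}

\begin{proof}
Let $d_i,z_i,T_i^*$, $i=1,2$, correspond to the supersolutions $E$ and $F^c$. Put $T:=\min\{T_1^*,T_2^*\}$ and
\[
D(t):=\dist(E(t),F^c(t))=\inf_x\,(d_1+d_2)(x,t).
\]
By (a), $D(0)\ge\Delta$. Since $D=+\infty$ after $T$ and the $d_i$ are left-continuous, it suffices to treat $0<t<T$. In particular we may assume $T>0$, so that $\Delta<\infty$.

Let $\delta:=\Delta/4$. Fix a convex $f\in C^2([0,\infty))$ with $f=0$ near $0$ and $f'=1$ on $[\delta,\infty)$; thus $0\le f'\le1$. Write $f_i':=f'(d_i)$, $f_i'':=f''(d_i)$ and
\[
v:=f(d_1)+f(d_2),\qquad\xi:=f_1'z_1+f_2'z_2 .
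\]
Then $\po(\xi)\le2$. Moreover $z_i\cdot\nabla d_i=1$ a.e.\ where $f_i'\ne0$, and $z_i\cdot\nabla d_j\ge-1$ by \eqref{dual}. Together with Lemma~\ref{lem:global}, this gives
\begin{equation}\label{v}
\pa_tv\ge\Div\xi-f_1''-f_2'',\qquad\xi\cdot\nabla v\ge(f_1'-f_2')^2\qquad\text{in }\R^N\times(0,T).
\end{equation}
We also have
\begin{equation}\label{inf}
\inf_xv(x,t)=2f(D(t)/2).
\end{equation}
Indeed, ``$\ge$'' holds because $f$ is convex and nondecreasing. For ``$\le$'', evaluate $v$ at midpoints of almost shortest segments from $E(t)$ to $F^c(t)$.

\smallskip
\noindent\emph{Step 1: a Gronwall inequality.} Fix $0\le s<t<T$. For $p\ge1$ let
\[
K_p:=\sup_{\R^N\times(s,t)}\big(f_1''+f_2''-p(f_1'-f_2')^2\big)^+,
\]
and let $K(s,t)$ be the monotone limit of $K_p$ as $p\to\infty$. By \eqref{v} and Lemma~\ref{lem:chain} with $\Psi(v)=-e^{-pv}$,
\[
\pa_te^{-pv}\le-p\Div(e^{-pv}\xi)+pK_pe^{-pv}\qquad\text{in }\R^N\times(s,t).
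\]
Testing with $\omega_\e$ and using \eqref{weight}, we find that $I:=\int e^{-pv}\omega_\e\,dx$ satisfies $I'\le cI$ in $\mathcal D'(s,t)$, with $c:=p(2\e+K_p)$. The function $I$ is left-continuous by dominated convergence, and upper semicontinuous by Fatou's lemma. Lemma~\ref{lem:ode}, applied to $\tau\mapsto-e^{-c\tau}I(\tau)$, therefore gives
\[
I(t)^{1/p}\le e^{(2\e+K_p)(t-s)}I(s)^{1/p}.
\]
Now $I^{1/p}$ is the $L^p$ norm of $e^{-v}$ for the finite measure $\omega_\e\,dx$, so it tends to $e^{-\inf_xv}$ as $p\to\infty$. Letting $p\to\infty$ and then $\e\to0$, we obtain from \eqref{inf}
\begin{equation}\label{gronwall}
f(D(t)/2)\ge f(D(s)/2)-\tfrac12K(s,t)\,(t-s).
\end{equation}

\noindent\emph{Step 2: the error vanishes.} We always have $K(s,t)\le2M$, where $M:=\max f''>0$. If $D\ge2\delta$ on $(s,t)$, then $K(s,t)=0$. Indeed, at each point one of the $d_i$ is then at least $\delta$, and for that index $f_i'=1$ and $f_i''=0$. Hence
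\[
K_p\le\max_{[0,\delta]}\big(f''-p(1-f')^2\big)^+ .
\]
The right-hand side tends to $0$ by Dini's theorem, because $f''=0$ wherever $f'$ attains its maximum value $1$.

Suppose now that $D(s)\ge4\delta$, and consider the times $t<T$ with $s<t\le s+\delta/M$. For all of them \eqref{gronwall} gives $f(D(t)/2)\ge f(2\delta)-\delta=f(\delta)$, that is, $D(t)\ge2\delta$. Thus $K(s,t)=0$ for these times, and \eqref{gronwall} improves to $D(t)\ge4\delta=\Delta$. Starting at $s=0$ and advancing by steps of length $\delta/M$, we cover $[0,T)$.
\end{proof}

\section{Existence via minimizing movements}\label{sec:exist}

\subsection{Minimizing movements}
Fix $h>0$. Each step of the scheme solves, for a given $g$, the problem
\begin{equation}\label{res}
u-h\Div z=g\quad\text{in }\mathcal D'(\R^N),\qquad z\in\pa\p(\nabla u)\quad\text{a.e.}
\end{equation}
The following facts are known \cite{CC} and are quoted without proof in \cite{CMP}. We include a proof to keep the note self-contained.

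\begin{proposition}\label{prop:res}
\textup{(i)} Let $u,v$ be Lipschitz, and let $z\in\pa\p(\nabla u)$ and $\zeta\in\pa\p(\nabla v)$ a.e. If $u-h\Div z\le v-h\Div\zeta$ in $\mathcal D'(\R^N)$, then $u\le v$.

\textup{(ii)} If $g$ is $1$-Lipschitz, then \eqref{res} has a solution $(u,z)$ in which $u$ is $1$-Lipschitz. By \textup{(i)}, $u$ is unique among Lipschitz functions.
\end{proposition}

\begin{proof}
(i) Test with $w\omega_\e$, where $w:=(u-v-2h\e)^+$. Since $(z-\zeta)\cdot\nabla w\ge0$, \eqref{weight} gives $\int(u-v)w\omega_\e\le2h\e\int w\omega_\e$. This means $\int w^2\omega_\e\le0$, so $u\le v+2h\e$ for every $\e>0$.

(ii) Let $\p_n(q):=\max_{\po(\xi)\le1}\big(\xi\cdot q-\frac1{2n}|\xi|^2\big)\geq 0$. This function is convex and $C^1$, and its gradient is the maximizer, namely the Euclidean projection of $nq$ onto $W(0,1)$. Thus $\po(\nabla\p_n)\le1$ and $\nabla\p_n(q)\cdot q\ge\p_n(q)\ge\p(q)-C/n$. Let $g_n$ be $g$ truncated between $\pm(n-\po)^+$; it is $1$-Lipschitz with compact support. The minimizer $u_n\in H^1(\R^N)$ of
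\[
\int\Big(\p_n(\nabla u)+\frac{|\nabla u|^2}{2n}+\frac{(u-g_n)^2}{2h}\Big)dx
\]
solves $u_n-h\Div z_n=g_n$, with $z_n:=\nabla\p_n(\nabla u_n)+\frac1n\nabla u_n$. Subtract this equation from its translate by $y$, and test with $w:=(u_n(\cdot+y)-u_n-\po(y))^+$. Monotonicity gives $\int w^2\le0$, so $u_n$ is $1$-Lipschitz.

The $z_n$ are therefore uniformly bounded. Testing the equation with a fixed bump function shows that the $u_n$ are locally uniformly bounded. Along a subsequence, $u_n\to u$ locally uniformly and $z_n\to z$ weakly-$*$, with $\po(z)\le1$ and $u-h\Div z=g$. Since $\Div z_n$ converges locally uniformly, $z_n\cdot\nabla u_n=\Div(u_nz_n)-u_n\Div z_n$ tends to $z\cdot\nabla u$ in $\mathcal D'$. From $z_n\cdot\nabla u_n\ge\p(\nabla u_n)-C/n$ and lower semicontinuity we get $z\cdot\nabla u\ge\p(\nabla u)$. By \eqref{dual}, $z\in\pa\p(\nabla u)$.
\end{proof}

The scheme starts from $E_h^0:=E^0$. If $E_h^k\ne\emptyset,\R^N$, let $(u_h^{k+1},z_h^{k+1})$ solve \eqref{res} with $g=d_{E_h^k}$, and put $E_h^{k+1}:=\{u_h^{k+1}\le0\}$. Otherwise put $E_h^{k+1}:=E_h^k$ and $(u_h^{k+1},z_h^{k+1}):=(0,0)$. This is the form of the Almgren--Taylor--Wang scheme introduced in \cite{Ch,CC} and used in \cite{CMP}.

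To treat sets and their complements together, we use the term \emph{discrete evolution} for any sequence built in this way from an arbitrary set $E^0$, with the rule $E_h^{k+1}=\{u_h^{k+1}\le0\}$ relaxed to
\[
\{u_h^{k+1}<0\}\subseteq E_h^{k+1}\subseteq\{u_h^{k+1}\le0\}.
\]
Problem \eqref{res} is invariant under $(u,z,g)\mapsto(-u,-z,-g)$. Hence the complements of the sets of a discrete evolution form a discrete evolution too.

For $kh\le t<(k+1)h$ we set
\[
E_h(t):=E_h^k,\qquad d_h(\cdot,t):=\dist(\cdot,E_h^k),\qquad(u_h,z_h)(\cdot,t):=(u_h^{k+1},z_h^{k+1}),
\]
and we let $E_h:=\{(x,t):x\in E_h(t)\}$.

\subsection{Comparison with a truncated Wulff cone}

\begin{lemma}\label{lem:two}
Let $g$ be $1$-Lipschitz and let $u$ be the Lipschitz solution of \eqref{res}. Then
\begin{equation}\label{two}
|u(x)-g(y)|^2\le\po(x-y)^2+4Nh\qquad\text{for all }x,y\in\R^N .
\end{equation}
\end{lemma}

\begin{proof}
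By translation, take $y=0$. For $r>0$ let
\[
v(x):=g(0)+\max\{\po(x),r\}+\frac{Nh}r,\qquad\zeta(x):=\frac{x}{\max\{\po(x),r\}} .
\]
Both are Lipschitz, and $\po(\zeta)\le1$. In $\{\po<r\}$ we have $\nabla v=0$ and $\Div\zeta=N/r$. Almost everywhere in $\{\po>r\}$, Euler's identity gives $\zeta\cdot\nabla v=1=\p(\nabla v)$ and $\Div\zeta=(N-1)/\po\le N/r$. Thus $\zeta\in\pa\p(\nabla v)$ and $v-h\Div\zeta\ge g(0)+\po\ge g$. By Proposition~\ref{prop:res}(i), $u\le v$.

Given $x$, choose $r>0$ with $r-Nh/r=\po(x)$. Then
\[
u(x)-g(0)\le r+Nh/r=\sqrt{\po(x)^2+4Nh}.
\]
Changing the signs of $u,z,g$ gives the same bound for $g(0)-u(x)$.
\end{proof}

We apply \eqref{two} to a step of a discrete evolution, with $g=d_{E_h^k}$ and $u=u_h^{k+1}$. If $g(y)>0$ and $x\in E_h^{k+1}$, then $u(x)\le0$, so $g(y)^2\le\po(x-y)^2+4Nh$. Hence $\dist(y,E_h^k)^2\le\dist(y,E_h^{k+1})^2+4Nh$ for all $y$. This is trivially true also when $E_h^k$ is $\emptyset$ or $\R^N$. Iterating,
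\begin{equation}\label{mono}
d_h(x,t)^2\le d_h(x,s)^2+4N(s-t+h)\qquad\text{for }0\le t\le s .
\end{equation}
In the region $\{0<d_h<\infty\}$ we have $g=d_h$, hence $h\Div z_h=u_h-d_h$, and there
\begin{equation}\label{three}
|u_h-d_h|\le2\sqrt{Nh},\qquad\Div z_h\le\frac{2N}{d_h},\qquad\Div z_h\le\frac{d_h(\cdot,\cdot+h)-d_h}{h}.
\end{equation}
The first bound is \eqref{two} with $y=x$. For the second, let $y$ be a point of $\overline{E_h^k}$ nearest to $x$. Then $g(y)\le0$, so $u_h\le(d_h^2+4Nh)^{1/2}\le d_h+2Nh/d_h$. The third holds because $u$ is $1$-Lipschitz and nonpositive on $E_h^{k+1}$, so that $u\le\dist(\cdot,E_h^{k+1})$.

\subsection{Convergence of the scheme}
In the next two statements $h$ tends to zero along a sequence. The Kuratowski limits they assume always exist along a subsequence.

\begin{proposition}\label{prop:limit}
Let $E_h$ be discrete evolutions starting from a set $E^0$, and let $E_h\Kto E$. Define $d$ and $T^*$ as in Definition~\ref{def}. Then $E(0)=\overline{E^0}$, and $E$ satisfies \textup{(b)} and \textup{(c)}. Moreover $d_h(\cdot,t)\to d(\cdot,t)$ locally uniformly for all but countably many $t\in(0,T^*)$.
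\end{proposition}

\begin{proof}
We claim that if $(x_h,t_h)\to(x,t)$ and $s>t$, then
\begin{equation}\label{sandwich}
d(x,t)^2\le\liminf_hd_h(x_h,t_h)^2\le\limsup_hd_h(x_h,t_h)^2\le d(x,s)^2+4N(s-t).
\end{equation}
The first inequality holds because any cluster point of points of $E_h(t_h)$ lies in $E(t)$. For the last, let $y\in E(s)$ and choose $(y_h,s_h)\in E_h$ converging to $(y,s)$. Eventually $s_h\ge t_h$, and \eqref{mono} gives
\[
d_h(x_h,t_h)^2\le\po(x_h-y_h)^2+4N(s_h-t_h+h).
\]
Passing to the limit and minimizing over $y$ proves the claim.

The same argument applies when $t_h=t=s=0$. It gives $d(\cdot,0)=\dist(\cdot,E^0)$, that is, $E(0)=\overline{E^0}$. By \eqref{sandwich}, the function $t\mapsto d(x,t)^2+4Nt\in[0,+\infty]$ is nondecreasing, which implies (b). Since $E$ is closed, this function is also lower semicontinuous. It is therefore left-continuous, which is (c). Finally, outside a countable set of times it is continuous for every $x\in\Q^N$. At such a time, letting $s\searrow t$ in \eqref{sandwich} gives $d_h(x,t)\to d(x,t)$ for $x\in\Q^N$, and the Lipschitz bound makes the convergence locally uniform.
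\end{proof}

\begin{theorem}\label{th:exist}
Let $E^0\subseteq\R^N$ be closed and let $E_h$ be given by the scheme. Suppose that $E_h\Kto E$ and $(\Int E_h)^c\Kto A^c$. Then $E$ is a supersolution and $A$ is a subsolution, both with initial datum $E^0$. Moreover $A\subseteq E$, $E(0)=E^0$ and $A(0)=\Int E^0$.
\end{theorem}

\begin{proof}
The set $(\Int E_h)^c$ is the closure of $E_h^c$, so $A^c$ is the limit of the discrete evolutions $E_h^c$, which start from $(E^0)^c$. Each point lies in $E_h$ for infinitely many $h$ or in $E_h^c$ for infinitely many $h$; hence $A\subseteq E$. By Proposition~\ref{prop:limit}, it remains to prove (d) and (e) for the limit $E$ of an arbitrary sequence of discrete evolutions.

Along a subsequence, $z_h\to z$ weakly-$*$ in $L^\infty$, with $\po(z)\le1$. Let $Q=B\times[t_1,t_2]\subset\Omega$, where $B$ is a closed ball, and let $\eta\ge0$ be a test function supported in the interior of $Q$. By \eqref{sandwich} with $t_2<s<T^*$ and the compactness of $Q$, there is $C$ such that $1/C\le d_h\le C$ on $Q$ for small $h$. Thus \eqref{three} holds on $Q$. Multiply its last two inequalities by $\eta$, integrate, and move the divergence and the difference quotient onto $\eta$. Since $d_h\to d$ a.e.\ in $Q$, dominated convergence applies. As $Q$ and $\eta$ are arbitrary, we obtain
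\[
\Div z\le\frac{2N}d,\qquad\Div z\le\pa_td\qquad\text{in }\mathcal D'(\Omega).
\]
The first inequality gives (e), because a nonnegative distribution is a Radon measure.

To see that $z\in\pa\p(\nabla d)$, let $m_h(t):=\max_B|u_h(\cdot,t)-d(\cdot,t)|$. By \eqref{three} and Proposition~\ref{prop:limit}, the $m_h$ are uniformly bounded and tend to $0$ a.e.\ in $[t_1,t_2]$. On $Q$ we have $0\le d-u_h+m_h\le2m_h$ and $\Div z_h\le2NC$. So, at each time,
\[
\int\eta\,z_h\cdot\nabla(u_h-d)\,dx=\int(d-u_h+m_h)(\eta\Div z_h+z_h\cdot\nabla\eta)\,dx\le C'm_h ,
\]
with $C'$ independent of $h$ and $t$. We integrate in time and use $z_h\cdot\nabla u_h=\p(\nabla u_h)$. Since $u_h\to d$ in $L^1(Q)$, lower semicontinuity gives
\[
\iint\eta\,\p(\nabla d)\le\liminf_h\iint\eta\,\p(\nabla u_h)\le\iint\eta\,z\cdot\nabla d .
\]
By \eqref{dual}, $z\in\pa\p(\nabla d)$ a.e.\ in $\Omega$. The same holds a.e.\ in $E$, where $\nabla d=0$. This proves (d).
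\end{proof}

\begin{corollary}\label{cor}
Let $u^0:\R^N\to\R$ be uniformly continuous, and let $E^0_\lambda:=\{u^0\le\lambda\}$. For all but countably many $\lambda\in\R$ there is exactly one solution $E$ with initial datum $E^0_\lambda$, and the scheme started from $E^0_\lambda$ satisfies $E_h\Kto E$ and $(\Int E_h)^c\Kto(\Int E)^c$ as $h\to0$.
\end{corollary}

\begin{proof}
We use the standard level set construction. If $\lambda<\mu$, uniform continuity gives $\dist(E^0_\lambda,(E^0_\mu)^c)>0$. By Theorem~\ref{th:comp}, every supersolution with datum $E^0_\lambda$ is then contained in every subsolution with datum $E^0_\mu$.

For each $q\in\Q$ choose a pair $A_q\subseteq E_q$ given by Theorem~\ref{th:exist} for the datum $E_q^0$. Define $u(x,t):=\inf\{q\in\Q:(x,t)\in E_q\}\in[-\infty,+\infty]$. Since $E_q\subseteq A_{q'}$ for $q<q'$,
\[
\{u<\lambda\}=\bigcup_{q<\lambda}E_q=\bigcup_{q<\lambda}A_q\ \text{ is open},\qquad
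\{u\le\lambda\}=\bigcap_{q>\lambda}A_q=\bigcap_{q>\lambda}E_q\ \text{ is closed}.
\]
Let $A\subseteq E$ be any subsolution and supersolution with datum $E^0_\lambda$. Comparing them with the sets $E_q$ and $A_q$ gives
\begin{equation}\label{trap}
\{u<\lambda\}\subseteq A\subseteq E\subseteq\{u\le\lambda\}.
\end{equation}

Say that the level $\lambda$ \emph{does not fatten} if
\[
\overline{\{u<\lambda\}}=\{u\le\lambda\}\qquad\text{and}\qquad\Int\{u\le\lambda\}=\{u<\lambda\}.
\]
In that case \eqref{trap} forces $E=\{u\le\lambda\}$ and $A=\Int E$. Applied to the subsequential limits in Theorem~\ref{th:exist}, this shows that $\{u\le\lambda\}$ is a solution and that the whole scheme converges as stated. Applied to an arbitrary solution $E$ and to $A=\Int E$, it gives uniqueness.

If the level $\lambda$ fattens, then $u$ has a local minimum or a local maximum with value $\lambda$. Hence $\lambda=\inf_Uu$ or $\lambda=\sup_Uu$ for some $U$ in a fixed countable base of $\R^N\times[0,\infty)$. There are only countably many such numbers.
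\end{proof}

Given any closed set $E^0\ne\emptyset,\R^N$, one can take $u^0=d_{E^0}$. The proof shows that the solution starting from $E^0$ exists, is unique, and is the limit of the scheme, unless the level $0$ fattens.

\section{Conclusion and perspectives}

The result of \cite{CMP} thus rests on the two estimates \eqref{gronwall} and \eqref{two}. The upper bound on the divergence is used only to pass to the limit in the scheme. The solutions constructed satisfy condition (e), but in Corollary~\ref{cor} they are unique in the class defined by (a)--(d) alone.

The natural mobility enters the comparison proof through the identity $\p(\nabla d_i)=1$. If distances are measured in another norm, the lower bound for $\xi\cdot\nabla v$ in \eqref{v} becomes $(f_1'-f_2')\big(f_1'\p(\nabla d_1)-f_2'\p(\nabla d_2)\big)$, which can be negative. The argument therefore does not cover the general mobilities of \cite{CMNP1,CMNP2} as it stands, and we do not know whether (e) can be dropped in that setting.

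\end{document}
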